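\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\norm}[1]{\lVert#1\rVert}
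\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\KL}{KL}

\title{Nonparametric estimation for quasilinear SPDEs\\ from local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state-dependent diffusivity $\theta$ is estimated from one trajectory of the quasilinear equation $dX=\partial_x(\theta(X)\partial_xX)dt+dW$, driven by space-time white noise and measured at spatial resolution $\delta$ over a fixed time span. For $\beta$-H\"older $\theta$ we prove that the minimax rate is $\delta^{3\beta/(2\beta+1)}$ if $\beta>5/2$, and that it changes to $\delta^{\beta/2+o(1)}$ if $2\le\beta\le5/2$. The nonlinearity is not assumed to be small. The estimator removes the effect of the unobserved frequencies by restarting the equation from the data on short time intervals. The lower bounds use coupling and filtering arguments in place of Gaussianity.
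\end{abstract}

\section{Introduction}

Diffusivity estimation for stochastic partial differential equations (SPDEs) is well understood when the differential operator of highest order is linear. In heat conduction, filtration or population dispersal, however, the diffusivity depends on the diffusing quantity itself, and this dependence is the law one wants to learn. The present work determines how accurately it can be learned from a single trajectory seen at finite spatial resolution.

We study the equation
\begin{equation}\label{eq:spde}
dX(t)=\Delta\phi_\theta(X(t))\,dt+dW(t),\quad t\in[0,T],\qquad \phi_\theta(y)=\int_0^y\theta(y')\,dy',
\end{equation}
on the circle, with space-time white noise $dW$ and an unknown function $\theta:\R\to(0,\infty)$. Formally the drift equals $\partial_x(\theta(X)\partial_xX)$, although $X$ is too rough for this product to be classically defined. Dimension one is the natural setting, since in higher dimensions white noise produces distributions and $\theta(X)$ has no meaning.

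The data are local averages $X_\delta(t,x)$ of $X(t)$ at resolution $\delta$, formed with a band-limited kernel and recorded continuously in time. For fixed $T$, $\delta\to0$ and a H\"older ball $\Theta$ of smoothness $\beta\ge2$, our main result is
\[
\inf_{\hat\theta}\sup_{\theta\in\Theta}\E_\theta\Big[\int_0^T\!\!\int(\hat\theta-\theta)^2(X_\delta(t,x))\,dx\,dt\Big]^{1/2}
\asymp\begin{cases}\delta^{3\beta/(2\beta+1)},&\beta>5/2,\\ \delta^{\beta/2+o(1)},&2\le\beta\le5/2.\end{cases}
\]
It holds equally when the first $\delta^{-1}$ Fourier modes are observed, and an unknown bounded reaction term may be added to the drift. For $\beta\ge5/2$, finitely many compactly supported spline kernels give the same exponent, up to a loss that vanishes as their order grows.

The first rate is that of regression with $\delta^{-3}$ observations, one for each space-time cell of size $\delta^2\times\delta$. Since $\delta^{-3}$ is also the order of the information on a constant diffusivity, nothing is lost here through the nonlinearity. The second rate is a nonlinear effect. The unobserved frequencies displace the state by a nearly Gaussian amount of order $\delta^{1/2}$. Finer details of $\theta$ are averaged out, much as in regression with Gaussian errors in the covariate \cite{FT}.

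The main obstacle is that the drift of the observations involves $\phi_\theta(X)$, which the data do not determine. Replacing it by $\phi_\theta(X_\delta)$ causes a relative error of order $\delta^{1/2}$, whereas we need an accuracy better than $\delta$. We do not expand this error. Instead we subtract its expectation under the equation restarted from the observed state, on time intervals slightly longer than $\delta^2$. The restart discards the high frequencies. By an energy estimate they first pass a factor $\delta^{1/2}$ of their size to the low frequencies, and lose another factor $\delta^{1/2}$ on the way back. The error left over is therefore of order $\delta^{3/2}$ at most.

Local measurements were introduced by Altmeyer and Rei\ss{} \cite{AR}, who estimate a spatially varying diffusivity in a linear equation at rate $\delta$ from one location. For a constant coefficient in one dimension, the rate $\delta^{3/2}$ is known from spectral observations \cite{HR}, from multiple local measurements \cite{ATW} and from grids \cite{HT21}. Pasemann and Rei\ss{} \cite{PR24,PR25} treat spatially varying diffusivities under measurement noise, and their lower bounds also have an elbow. These works rely on Gaussian solutions. The extensions to nonlinear equations keep the leading operator linear and place the nonlinearity in a lower order term or in the noise \cite{PS,ACP,JR,COT}. Functions of the state have likewise been estimated nonparametrically in the reaction term \cite{HT23,Gau,AG} and in the noise coefficient \cite{And}. We know of no earlier estimation result for a diffusivity that depends on the solution.

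Several of our tools are borrowed. The $H^{-1}$ energy method for \eqref{eq:spde}, its combination with Gaussian concentration, and the route to H\"older bounds through the De Giorgi--Nash theorem are due to Otto and Weber \cite{OW15,OW19}. Concentration of this kind entered SPDE statistics in \cite{GR,AG}. Centring a statistic by its expectation under the model underlies martingale estimating functions \cite{BS} and indirect inference \cite{GMR}. Our selection among the points of a net follows Le Cam and Birg\'e \cite{Bir}. Coupling by a finite-dimensional control is familiar from ergodic theory \cite{GHMR}.

Section \ref{sec:model} specifies the equation and the data, and Section \ref{sec:scal} proves the stability estimates. The estimator is built in Section \ref{sec:est}. Upper and lower bounds are obtained in Section \ref{sec:main} and carried over to compactly supported kernels in Section \ref{sec:spline}. The Appendix contains the remaining proofs.

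\section{The model}\label{sec:model}

\subsection{Notation}

Let $\T=\R/\mathbb Z$ and $\Delta=\partial_x^2$. The norm and inner product of $L^2(\T)$ are $\norm\cdot$ and $\ip\cdot\cdot$, while $\norm\cdot_{L^2}$ refers to space-time. By $[u]_\alpha$ we denote the H\"older seminorm for the parabolic distance $|t-t'|^{1/2}+|x-x'|$.

Constants in $\lesssim$ and $\asymp$, and constants called $C$, never depend on $\delta$ or $\theta$. All statements are for sufficiently small $\delta$. We write $O(\delta^\infty)$ for a quantity that is $O(\delta^p)$ for every $p$, uniformly in $\theta$. An event is \emph{overwhelming} if its complement has probability $O(\delta^\infty)$.

The multiplier $m(\delta D)$ with symbol $m$ maps $e^{2\pi ikx}$ to $m(\delta k)e^{2\pi ikx}$. For $m\in C_c^\infty(\R)$ it acts as $f\mapsto\int_\R\check m(y)f(\cdot-\delta y)dy$ with a Schwartz function $\check m$. It is then bounded on $L^2$, $L^\infty$ and $C^\alpha$ uniformly in $\delta$, and
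\begin{equation}\label{eq:mult}
\norm{m(\delta D)f-m(0)f}_\infty\lesssim\delta^\alpha[f]_\alpha,\qquad
\norm{[m(\delta D),a]z}\lesssim\delta^\alpha[a]_\alpha\norm z,
\end{equation}
where $[\cdot,a]$ is the commutator with multiplication by $a$.

\subsection{The SPDE model}

Fix $\beta\ge2$ and $L\ge2$. The class $\Theta$ consists of all $\theta:\R\to[1/L,L]$ whose derivatives up to order $\lceil\beta\rceil-1$ are bounded by $L$, the last one being H\"older continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$. In particular $\theta'$ is Lipschitz. The initial value $X_0\in C^{1/2}(\T)$ is deterministic and need not be known, and $W$ is a cylindrical Brownian motion on $L^2(\T)$ with filtration $(\cF_t)$.

The equation can be solved path by path. The following result is proved in Appendix \ref{app:reg}.

\begin{prop}\label{prop:reg}
Let $\alpha\in(0,1/2)$, $t_0\le T$, $\theta\in\Theta$, $f\in C^\alpha(\T)$ and $\zeta\in C^\alpha([0,t_0]\times\T)$ with $\zeta(0)=0$. Then
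\[
\partial_tu=\Delta\phi_\theta(u)+(\partial_t-\Delta)\zeta,\qquad u(0)=f,
\]
has a unique weak solution $u=U_\theta(f,\zeta)$ in $L^2$. For some $q=q(\alpha,L)\ge1$ it satisfies $[u]_\alpha\lesssim(1+[f]_\alpha+[\zeta]_\alpha)^q$.
\end{prop}

Put $Z(t)=\int_0^te^{(t-s)\Delta}dW(s)$. Then $X=U_\theta(X_0,Z)$ is the solution of \eqref{eq:spde}. Since $[Z]_\alpha$ has Gaussian tails for $\alpha<1/2$, all moments of $[X]_\alpha$ and $\norm X_\infty$ are bounded uniformly over $\Theta$.

\subsection{Local observations}

Let $K$ be a real, even Schwartz function whose Fourier transform $\hat K$ equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Let $K_{\delta,x}$ be the periodisation of $\delta^{-1}K((\cdot-x)/\delta)$. We observe
\[
X_\delta(t,x)=\ip{X(t)}{K_{\delta,x}},\qquad t\in[0,T],\ x\in\T.
\]
Thus $X_\delta=PX$ with $P=\hat K(\delta D)$. As $X_\delta(t)$ is a trigonometric polynomial of degree below $1/\delta$, sensors at $2\lceil1/\delta\rceil$ equidistant points provide the same data.

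One cannot learn $\theta$ at levels that the solution does not visit. We therefore use the in-sample loss $\cL_\delta(\hat\theta-\theta)$, where
\[
\cL_\delta(w)=\int_0^T\!\!\int_\T w(X_\delta(t,x))^2\,dx\,dt.
\]

\section{Scaling and stability}\label{sec:scal}

\subsection{Scales and regular paths}

Fix $\gamma\in(0,1/8)$ and set
\[
\tau=T/\lceil T\delta^{4\gamma-2}\rceil\asymp\delta^{2-4\gamma},\qquad \ell=\delta^{1/2-2\gamma},\qquad h=\delta^{1/2-4\gamma}.
\]
Then $\delta^2\ll\tau\ll\delta^{3/2}$ and $\delta^{1/2}\ll\tau^{1/4}\ll\ell\ll h$. Time is cut into blocks at $t_b=b\tau$, and $X$ moves by about $\tau^{1/4}$ within a block. The bandwidth is $h$. The intermediate scale $\ell$ serves to define the envelope
\[
w^\sharp(y)=\sup_{|y'-y|\le\ell}\big(|w(y')|+\ell|w'(y')|\big).
\]
By uniqueness, $X(t_b+\cdot)=U_\theta(X(t_b),Z_b)$, where $Z_b$ is built like $Z$ from $W(t_b+\cdot)-W(t_b)$.

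For the proofs we take a small $\eps>0$, to be chosen in terms of $\beta$ and $\gamma$, and put $\alpha=1/2-\eps$. The notation
\[
a\prec b\quad\text{means}\quad a\lesssim\delta^{-c\eps}b\ \text{ with $c$ depending only on $\beta$.}
\]
A function is \emph{regular} if $[\cdot]_\alpha\le\delta^{-\eps/(2q)}$ and \emph{tame} if $[\cdot]_\alpha\le\delta^{-\eps}$. By Proposition \ref{prop:reg}, regular data give tame solutions, and so do data that are regular up to a constant factor, such as $Pf$ for regular $f$. The event $\Omega_0$ that $X$ and all $Z_b$ are regular is overwhelming.

\subsection{Low and high frequencies}

Choose multipliers $S$ and $Q$ with smooth, even symbols taking values in $[0,1]$. The symbol of $S$ is nonzero and supported in $1/8\le|\xi|\le1/4$. That of $Q$ vanishes for $|\xi|\le1/16$ and equals $1$ for $|\xi|\ge1/8$. With $A=\delta^2\Delta S$ we have
\[
AP=AQ=A,\qquad SP=S,\qquad(1-Q)(1-P)=0.
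\]
Differences of solutions satisfy a linear equation, for which we use the following estimates. Let $\cR=(\tau^{-1}-\Delta)^{-1}$ and $\norm z_-^2=\ip{\cR z}z$, and let $\norm\cdot_{(t)}$ be the norm of $L^2([t,\tau]\times\T)$.

\begin{lem}\label{lem:energy}
Let $z\in L^2([0,\tau]\times\T)$ solve $\partial_tz=\Delta(az)+e$, where $1/L\le a\le L$, $[a]_\alpha\prec1$ and $\cR e\in L^2$. Then:
\begin{enumerate}
\item $\sup_t\norm{z(t)}_-+\norm z_{(0)}\lesssim\norm{z(0)}_-+\norm{\cR e}_{(0)}$.
\item For $\tilde Q\in\{Q,1-Q\}$, $\norm{\tilde Qz}_{(0)}\prec\norm{\tilde Qz(0)}_-+\delta^{1/2}\norm z_{(0)}+\norm{\cR\tilde Qe}_{(0)}$.
\item For $t\in\{0,\tau/4\}$, $\norm{Qz}_{(t+\tau/4)}\prec\delta^{1/2}\norm z_{(t)}+\norm{\cR e}_{(0)}+O(\delta^\infty)\norm{z(t)}_-$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Delta\cR=\tau^{-1}\cR-1$ and $\norm{\cR z}\le\tau^{1/2}\norm z_-$. Therefore
\begin{align*}
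\tfrac12\tfrac d{dt}\norm z_-^2&=-\ip{az}z+\tau^{-1}\ip{az}{\cR z}+\ip{\cR e}z\\
&\le-\tfrac1{2L}\norm z^2+C\tau^{-1}\norm z_-^2+C\norm{\cR e}^2,
\end{align*}
and Gronwall's lemma gives (i). The function $\tilde Qz$ solves the same equation with $\Delta[\tilde Q,a]z+\tilde Qe$ in place of $e$. Since $\cR\Delta$ is a contraction, (ii) follows from (i) and \eqref{eq:mult}.

For $Qz$ we also have $\norm{Qz}_-\lesssim\delta\norm{Qz}$. As $\delta^2\ll\tau$, the inequality above becomes
\[
\tfrac d{dt}\norm{Qz}_-^2+c\delta^{-2}\norm{Qz}_-^2+c\norm{Qz}^2\prec\delta\norm z^2+\norm{\cR e}^2
\]
for some $c>0$. Integrate first over $[t,t+\tau/4]$, where the initial value is damped by $e^{-c\tau/(4\delta^2)}=O(\delta^\infty)$, and then over $[t+\tau/4,\tau]$. This proves (iii).
\end{proof}

\subsection{Restarting the equation}

The unobserved frequencies will enter the estimator through the functions on $\T$
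\begin{equation}\label{eq:FB}
F_\theta(f)=\delta^{-1}Af\cdot A\big(\phi_\theta(f)-\phi_\theta(Pf)\big),\qquad
B_\theta(f)=\E\int_{\tau/2}^\tau F_\theta\big(U_\theta(f,Z)(t)\big)\,dt.
\end{equation}
For $\theta,\tilde\theta\in\Theta$ write $g=\theta-\tilde\theta$ and $G=\phi_\theta-\phi_{\tilde\theta}$. The next lemma is proved in Appendix \ref{app:an}.

\begin{lem}\label{lem:F}\mbox{}
\begin{enumerate}
\item For tame $f,\tilde f$ we have $\norm{F_\theta(f)-F_\theta(\tilde f)}\prec\norm{Q(f-\tilde f)}+\delta^{1/2}\norm{f-\tilde f}$.
\item Let $u$ be tame on $[0,\tau]\times\T$ and $Y=Pu(0)$. Then pointwise, up to errors $O(\delta^\infty)$,
\begin{gather*}
|AG(Pu)-g(Y)Au|\prec\delta^{1/2+\gamma}g^\sharp(Y),\qquad|F_\theta(u)-F_{\tilde\theta}(u)|\prec\delta^{2\gamma}g^\sharp(Y),\\
|\cR\Delta G(u)|\prec\delta^{1/2-\gamma}g^\sharp(Y).
\end{gather*}
\end{enumerate}
\end{lem}

The upper bound rests on the following proposition. Part (i) says that $F_\theta$ is insensitive to the noise. Part (ii) says that its mean is insensitive to the hidden part of the initial state and to the parameter.

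\begin{prop}\label{prop:stab}
Let $f$ be regular.
\begin{enumerate}
\item If $\zeta,\tilde\zeta$ are regular and $\eta=(\partial_t-\Delta)(\zeta-\tilde\zeta)\in L^2$, then
\[\norm{F_\theta(U_\theta(f,\zeta))-F_\theta(U_\theta(f,\tilde\zeta))}_{(0)}\prec\delta^2\norm\eta_{(0)}.\]
\item $\norm{B_\theta(f)-B_{\tilde\theta}(Pf)}\prec\tau\delta^{2\gamma}\big(\delta^{3/2}+\norm{g^\sharp(Pf)}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i). The difference $z=u-\tilde u$ of the two tame solutions satisfies Lemma \ref{lem:energy} with $a=\int_0^1\theta(\tilde u+sz)ds$, $e=\eta$ and $z(0)=0$. Hence $\norm z_{(0)}\lesssim\tau\norm\eta_{(0)}$ and $\norm{Qz}_{(0)}\prec(\delta^{1/2}\tau+\delta^2)\norm\eta_{(0)}$. Apply Lemma \ref{lem:F}(i) and $\tau\le\delta^{3/2}$.

(ii). For regular $\zeta$ let $u=U_\theta(f,\zeta)$, $\tilde u=U_{\tilde\theta}(Pf,\zeta)$ and $z=u-\tilde u$. Now $a=\int_0^1\tilde\theta(\tilde u+sz)ds$ and $e=\Delta G(u)$. By Lemma \ref{lem:F}(ii),
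\[
\Gamma:=\norm{\cR e}_{(0)}\prec\delta^{1/2-\gamma}\tau^{1/2}\norm{g^\sharp(Pf)}+O(\delta^\infty).
\]
The initial value $z(0)=(1-P)f$ satisfies $\norm{z(0)}_-\prec\delta^{3/2}$ and $(1-Q)z(0)=0$. Lemma \ref{lem:energy} gives successively
\[
\norm z_{(0)}\prec\delta^{3/2}+\Gamma,\qquad
\norm{(1-Q)z}_{(0)}+\norm{Qz}_{(\tau/4)}\prec\delta^2+\Gamma,\qquad
\norm{Qz}_{(\tau/2)}\prec\delta^{5/2}+\Gamma,
\]
where the last step uses $\norm z_{(\tau/4)}\prec\delta^2+\Gamma$. Both parts of Lemma \ref{lem:F} and $1/2-\gamma>2\gamma$ now yield
\[
\norm{F_\theta(u)-F_{\tilde\theta}(\tilde u)}_{(\tau/2)}\prec\delta^{5/2}+\delta^{2\gamma}\tau^{1/2}\norm{g^\sharp(Pf)}.
\]
Apply the Cauchy--Schwarz inequality in time, use $\delta^{5/2}\asymp\tau^{1/2}\delta^{3/2+2\gamma}$, and take expectations with $\zeta=Z$. The event that $Z$ is not regular contributes $O(\delta^\infty)$, by Proposition \ref{prop:reg} and the crude bound
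\begin{equation}\label{eq:crude}
\norm{F_\theta(f)}_\infty\lesssim\delta^{-1}[f]_\alpha^2.\qedhere
\end{equation}
\end{proof}

\section{The estimation method}\label{sec:est}

\subsection{Motivation and construction}

The processes $SX=SX_\delta$ and $X^\Delta:=AX=AX_\delta$ are observed, and
\begin{equation}\label{eq:SX}
dSX(t)=\delta^{-2}A\phi_\theta(X(t))\,dt+S\,dW(t).
\end{equation}
To first order $A\phi_\theta(X)\approx\theta(X_\delta)X^\Delta$. As in the least squares approach of \cite{AR}, it is natural to test \eqref{eq:SX} against $X^\Delta$. We add a weight $w$ that depends on the observed level, frozen at $Y_b:=X_\delta(t_b)$. Substituting $\phi_\theta(X_\delta)$ for $\phi_\theta(X)$ then produces the error $w(Y_b)F_\theta(X)$, which we centre by $B$.

Only the second halves $I_b=[t_b+\tau/2,t_{b+1}]$ of the blocks are used, so that the restarted equation has time to equilibrate. For a candidate $\tilde\theta\in\Theta$ and $w\in\Theta-\Theta$ define
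\begin{align*}
\Psi(\tilde\theta,w)=\sum_b\Big(&\delta\int_{I_b}\big\langle w(Y_b)X^\Delta(t),\,dSX_\delta(t)-\delta^{-2}A\phi_{\tilde\theta}(X_\delta(t))\,dt\big\rangle\\
&-\ip{w(Y_b)}{B_{\tilde\theta}(Y_b)}\Big),\\
\ip vw_\delta=\delta^{-1}\sum_b&\int_{I_b}\!\int_\T v(Y_b)\,w(Y_b)\,X^\Delta(t)^2\,dx\,dt,\qquad\norm w_\delta^2=\ip ww_\delta.
\end{align*}
Both are functions of the data, since $B_{\tilde\theta}$ is a known deterministic map.

We search over a finite set $\cN\subset\Theta$ with $\log|\cN|\lesssim1/h$ such that every $\theta\in\Theta$ has an approximant $\theta^\circ\in\cN$ with
\begin{equation}\label{eq:net}
|\theta(y)-\theta^\circ(y)|\lesssim h^\beta(1+|y|)^{\beta+1},\qquad y\in\R.
\end{equation}
To obtain it, partition the restrictions of $\Theta$ to $[j,j+1]$ into classes of uniform diameter at most $h^\beta(1+|j|)^{\beta+1}$. One class suffices for large $|j|$. Otherwise the logarithm of their number is $\lesssim h^{-1}(1+|j|)^{-1-1/\beta}$ by \cite[Theorem 2.7.1]{VW}, which is summable in $j$. Pick one function from each nonempty class of the common refinement.

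The estimator is
\begin{equation}\label{eq:est}
\hat\theta_\delta\in\operatorname*{argmin}_{\tilde\theta\in\cN}H(\tilde\theta),\qquad
H(\tilde\theta)=\max_{\bar\theta\in\cN}\Big(\Psi(\tilde\theta,\bar\theta-\tilde\theta)-\tfrac12\norm{\bar\theta-\tilde\theta}_\delta^2\Big),
\end{equation}
with ties broken by a fixed order.

\subsection{Basic error decomposition}

Let $\theta$ be the true parameter. Inserting \eqref{eq:SX} gives
\begin{equation}\label{eq:dec}
\Psi(\tilde\theta,w)=\ip w{\theta-\tilde\theta}_\delta+M(w)+N(w)+R(\tilde\theta,w),
\end{equation}
where, with $g$ and $G$ as before,
\begin{align*}
M(w)&=\delta\sum_b\int_{I_b}\ip{S(w(Y_b)X^\Delta(t))}{dW(t)},\\
N(w)&=\sum_b\Big\langle w(Y_b),\int_{I_b}F_\theta(X(t))\,dt-B_\theta(X(t_b))\Big\rangle,\\
R(\tilde\theta,w)&=\sum_b\Big\langle w(Y_b),B_\theta(X(t_b))-B_{\tilde\theta}(Y_b)+\delta^{-1}\!\!\int_{I_b}\!X^\Delta\big(AG(X_\delta)-g(Y_b)X^\Delta\big)dt\Big\rangle.
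\end{align*}
The terms $M$ and $N$ are martingales, linear in $w$ and free of $\tilde\theta$. They stem from the observed and the hidden fluctuations, respectively. To bound the remainder, introduce
\[
\norm w_0^2=\tau\sum_b\norm{w(Y_b)}^2,\qquad\norm w_\sharp^2=\tau\sum_b\norm{w^\sharp(Y_b)}^2.
\]
On $\Omega_0$ we have $|X^\Delta|\prec\delta^{1/2}$. Proposition \ref{prop:stab}(ii), Lemma \ref{lem:F}(ii) and the Cauchy--Schwarz inequality therefore show that on $\Omega_0$, for all $\tilde\theta$ and $w$,
\begin{equation}\label{eq:R}
|R(\tilde\theta,w)|\prec\delta^\gamma\norm w_0\big(\norm{\theta-\tilde\theta}_\sharp+\delta^{3/2}\big)+O(\delta^\infty).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Results for the estimator}

Put $r=h^\beta+\delta^{3/2}h^{-1/2}$. We first compare the three random norms and bound the martingales. Both propositions are proved in Appendix \ref{app:main}.

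\begin{prop}\label{prop:norms}
On an overwhelming event, simultaneously for all $w\in\Theta-\Theta$,
\[
\text{\rm(i)}\ \ \norm w_\delta+r\asymp\norm w_0+r,\qquad\qquad\text{\rm(ii)}\ \ \norm w_\sharp\prec\norm w_0+r.
\]
\end{prop}

\begin{prop}\label{prop:noise}
For fixed $w\in\Theta-\Theta$ and $x\ge1$, we have on $\Omega_0$, outside an event of probability at most $4e^{-x}$,
\[
|M(w)|+|N(w)|\le\tfrac1{16}\norm w_\delta^2+\delta^{1/2}\norm w_0^2+C\delta^3x.
\]
\end{prop}

\begin{thm}\label{thm:upper}
Let $\beta\ge2$, $\gamma\in(0,1/8)$ and $h=\delta^{1/2-4\gamma}$. For every $p\ge1$,
\[
\sup_{\theta\in\Theta}\E_\theta\big[\cL_\delta(\hat\theta_\delta-\theta)^p\big]^{1/p}\lesssim h^{2\beta}+\frac{\delta^3}h.
\]
The same bound holds if $X_\delta$ is replaced by $X$ in the definition of $\cL_\delta$.
\end{thm}

\begin{proof}
Take $\theta^\circ$ from \eqref{eq:net} and put $r_X=r(1+\norm X_\infty)^{\beta+1}$. Apply Proposition \ref{prop:noise} with $x=\log|\cN|+1/h$ to each $w\in\cN-\theta^\circ$, noting that $\delta^3x\lesssim r^2$. Combine this with Proposition \ref{prop:norms} and \eqref{eq:R}, for $\eps$ small compared to $\gamma$. On an overwhelming event we obtain $\norm{\theta-\theta^\circ}_\delta\lesssim r_X$ and, for all $\tilde\theta\in\cN$ and $w\in\pm(\cN-\theta^\circ)$,
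\begin{equation}\label{eq:key}
\big|\Psi(\tilde\theta,w)-\ip w{\theta-\tilde\theta}_\delta\big|\le\tfrac18\norm w_\delta^2+Cr^2+\delta^{\gamma/2}(\norm w_\delta+r)(\norm{\theta-\tilde\theta}_\delta+r).
\end{equation}
For $\tilde\theta=\theta^\circ$ this gives $\Psi(\theta^\circ,w)\le\frac12\norm w_\delta^2+Cr_X^2$, so that $H(\theta^\circ)\lesssim r_X^2$. For $\tilde\theta=\hat\theta_\delta$ and $w=\theta^\circ-\hat\theta_\delta$ it gives $\Psi(\hat\theta_\delta,w)\ge\frac34\norm w_\delta^2-Cr_X^2$. Consequently
\[
\tfrac14\norm{\theta^\circ-\hat\theta_\delta}_\delta^2-Cr_X^2\le H(\hat\theta_\delta)\le H(\theta^\circ)\lesssim r_X^2,
\]
and $v=\hat\theta_\delta-\theta$ satisfies $\norm v_0\lesssim r_X$.

Let $Y$ be any field with $|Y-X|\prec\delta^{1/2}$ on $\Omega_0$, such as $X_\delta$ or $X$. On the $b$th block $|Y-Y_b|\prec\tau^{1/4}\asymp\delta^\gamma\ell$, whence $|v(Y)-v(Y_b)|\prec\delta^\gamma v^\sharp(Y_b)$. By Proposition \ref{prop:norms}(ii), $\norm{v(Y)}_{L^2}\lesssim\norm v_0+r\lesssim r_X$. The moments of $\norm X_\infty$ are bounded, and off the overwhelming event the loss is at most $L^2T$. The theorem follows.
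\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item The estimator is robust to an unknown reaction term. If an adapted process that is bounded in $L^2(\T)$ is added to the drift of \eqref{eq:spde}, the law of $X$ acquires a Girsanov density with bounded second moment. The theorem carries over by the Cauchy--Schwarz inequality.
\item The estimator is uniformly consistent on the range of $X$. Indeed, if $|\hat\theta_\delta-\theta|=m$ at some visited level, then $|\hat\theta_\delta-\theta|(X)\ge m/2$ on a space-time set of measure $\gtrsim(m/(1+[X]_\alpha))^{3/\alpha}$.
\item The search in \eqref{eq:est} is not computationally efficient. Its purpose is to establish what the data allow.
\end{enumerate}
\end{remarks}

\subsection{Rate optimality}

The lower bound is stated for more general sensors. Let $V\subset H^2(\T)$ be a finite-dimensional space, depending on $\delta$, with
\begin{equation}\label{eq:inv}
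\norm{\Delta f}\lesssim\delta^{-2}\norm f,\qquad f\in V.
\end{equation}
Suppose that the orthogonal projection $\Pi_VX(t)$ is observed for $t\in[0,T]$. The loss is evaluated at $Y(t,x)=\ip{X(t)}{k_x}$, where $k_x\in V$, $\int k_x=1$ and $\int|k_x|\lesssim1$, and where the map $X(t)\mapsto Y(t)$ is bounded on $L^2(\T)$ uniformly in $\delta$.

The setting of Section \ref{sec:model} is covered by $k_x=K_{\delta,x}$ and the space $V_\delta$ of trigonometric polynomials of degree at most $1/\delta$. We write $\Pi$ for the projection onto $V_\delta$.

\begin{thm}\label{thm:lower}
Let $\beta\ge2$ and $\mathfrak R=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E_\theta\norm{(\hat\theta-\theta)(Y)}_{L^2}^2$, where the infimum extends over all estimators based on $\Pi_VX$.
\begin{enumerate}
\item Under \eqref{eq:inv}, $\mathfrak R\gtrsim\delta^{6\beta/(2\beta+1)}$.
\item For $V=V_\delta$ and every $\kappa>0$, $\mathfrak R\gtrsim\delta^{\beta+\kappa}$.
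\end{enumerate}
\end{thm}

For the proof, let $h$ now be any small number with $1/h\in\mathbb N$. Take $0\ne\chi\in C_c^\infty((0,1))$, $m\in\mathbb N$ and $\psi=\chi^{(m+1)}$. For signs $\sigma_k\in\{-1,1\}$ put
\[
\theta_\sigma(y)=1+c_0h^\beta\sum_{0\le k<1/h}\sigma_k\psi(y/h-k).
\]
These functions lie in $\Theta$ if $c_0$ is small. Let $\PP_\sigma$ and $\PP_0$ be the laws of the data under $\theta_\sigma$ and under $\theta\equiv1$. Let $X^0$ be the Gaussian solution for $\theta\equiv1$, with the same noise and initial value as $X$. The following is proved in Appendix \ref{app:main}, with constants that do not depend on $c_0$ or $\sigma$.

\begin{prop}\label{prop:KL}
Under $\theta_\sigma$ we have $\norm{X-X^0}_{L^2}\lesssim h^{\beta+1}$ almost surely. Moreover:
\begin{enumerate}
\item Under \eqref{eq:inv}, $\KL(\PP_\sigma,\PP_0)\lesssim c_0^2\delta^{-3}h^{2\beta}$.
\item If $V=V_\delta$, $h\le\delta^{1/2+\nu}$ for some $\nu>0$, and $m\ge2/\nu$, then $\KL(\PP_\sigma,\PP_0)\lesssim1$.
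\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Draw the $\sigma_k$ independently and uniformly. Put $\mu_k=\int_{T/2}^T\int_\T\psi(Y/h-k)^2dx\,dt$, which is a function of the data. We first show that, for constants $c_1,C_1>0$ independent of $c_0$,
\begin{equation}\label{eq:occ}
\sum_k\E[\mu_k\wedge C_1h]\ge c_1.
\end{equation}
Define $Y^0$ and $\mu_k^0$ from $X^0$ in the same way. The summands $\psi(\cdot/h-k)$ have disjoint supports, so $\sum_k|\mu_k-\mu_k^0|\lesssim h^{-1}\norm{Y-Y^0}_{L^2}\lesssim h^\beta$. It thus suffices to treat $\mu_k^0$.

The Gaussian variable $Y^0(t,x)$ has bounded mean and variance. It contains the Brownian motion $\ip{X^0}1$ as an independent summand, so its conditional variance given $\cF_{t'}$ is at least $t-t'$. For $t>t'\ge T/2$, its density is therefore bounded below on $[0,1]$, and its joint density with $Y^0(t',x')$ is $\lesssim(t-t')^{-1/2}$. Hence $\sum_k\E\mu_k^0\gtrsim1$ and $\E[(\mu_k^0)^2]\lesssim h^2$. Now \eqref{eq:occ} follows from $\mu\wedge C_1h\ge\mu-\mu^2/(C_1h)$ with $C_1$ large.

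Let $\bar\sigma_k$ be the posterior mean of $\sigma_k$. By Pinsker's inequality, $\E\bar\sigma_k^2$ is at most twice the mutual information of $\sigma_k$ and the data. By independence of the signs, these informations sum to at most $\max_\sigma\KL(\PP_\sigma,\PP_0)$. The posterior expected loss of any estimator is at least the integrated posterior variance, and so
\[
\mathfrak R\ge c_0^2h^{2\beta}\sum_k\E\big[(1-\bar\sigma_k^2)\mu_k\big]\ge c_0^2h^{2\beta}\Big(c_1-2C_1h\max_\sigma\KL(\PP_\sigma,\PP_0)\Big).
\]
For (i) take $m=1$, $1/h=\lceil\delta^{-3/(2\beta+1)}\rceil$ and $c_0$ small. For (ii) take $\nu=\kappa/(2\beta)$, $m\ge2/\nu$ and $1/h=\lceil\delta^{-1/2-\nu}\rceil$. In both cases the last bracket exceeds $c_1/2$ by Proposition \ref{prop:KL}.
\end{proof}

\begin{cor}\label{cor:minimax}
Let $\mathfrak R_\delta$ be the minimax risk over $\Theta$ for the loss $\cL_\delta$, based on $X_\delta$ or on the Fourier modes $|k|\le1/\delta$. Then
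\[
\mathfrak R_\delta\asymp\delta^{6\beta/(2\beta+1)}\quad\text{if }\beta>5/2,\qquad\quad
\mathfrak R_\delta=\delta^{\beta+o(1)}\quad\text{if }2\le\beta\le5/2.
\]
\end{cor}

\begin{proof}
The lower bounds are those of Theorem \ref{thm:lower}. In Theorem \ref{thm:upper}, the choice $h=\delta^{3/(2\beta+1)}$ is admissible exactly when $\beta>5/2$. For $\beta\le5/2$ the upper bound is $\delta^{\beta-8\beta\gamma}$, with $\gamma>0$ arbitrarily small.
\end{proof}

\section{Compactly supported kernels}\label{sec:spline}

We finally consider $n$ sensors of bounded support. Let $K^{(m)}$ be the B-spline of order $m$, the $m$-fold convolution of $\mathbf 1_{[-1/2,1/2]}$. Suppose that only
\[
X_j(t)=\ip{X(t)}{K^{(m)}_{1/n,j/n}},\qquad t\in[0,T],\quad j=0,\dots,n-1,
\]
are observed. Let $\mathfrak R^{(n)}$ be the minimax risk for the loss $n^{-1}\sum_j\int_0^T(\hat\theta-\theta)^2(X_j(t))dt$.

\begin{thm}
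Let $\beta\ge5/2$ and $\kappa>0$. For all sufficiently large $m$, as $n\to\infty$,
\[
n^{-6\beta/(2\beta+1)}\lesssim\mathfrak R^{(n)}\lesssim n^{-6\beta/(2\beta+1)+\kappa}.
\]
\end{thm}

\begin{proof}
The kernels span the space $V$ of periodic splines of order $m$ with $n$ equidistant knots. It satisfies the classical estimates $\norm{\Delta f}\lesssim n^2\norm f$ for $f\in V$ and $\norm{f-\Pi_Vf}_{H^2}\lesssim n^{2-m}\norm f_{H^m}$ for $f\in H^m(\T)$, see \cite{Sch}. The loss corresponds to the field $Y(t,x)=X_j(t)$ for $x\in[j/n,(j+1)/n)$. Theorem \ref{thm:lower}(i) with $\delta=1/n$ gives the lower bound.

For the upper bound take $\delta=n^{-1+\nu}$ with $\nu>0$ small, and $m>22/\nu$. By Bernstein's inequality and duality, $P(1-\Pi_V):H^{-2}\to L^2$ has norm $\lesssim n^2(n\delta)^{-m}\le\delta^{20}$. Compute \eqref{eq:est} from the observable field $\tilde X_\delta=P\Pi_VX$ instead of $X_\delta$. On $\Omega_0$ we have $\norm{\tilde X_\delta(t)-X_\delta(t)}_{C^1}\prec\delta^{18}$. Furthermore,
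\[
dS(\tilde X_\delta-X_\delta)=S(\Pi_V-1)\big(\Delta\phi_\theta(X)dt+dW\big).
\]
Hence all Lebesgue integrals in $\Psi$ and $\norm\cdot_\delta^2$ change by $\prec\delta^{16}$. So does the sum involving $B_{\tilde\theta}$, by Lemmas \ref{lem:energy}(i) and \ref{lem:F}(i) and by \eqref{eq:crude}. The stochastic integral changes by a martingale whose quadratic variation is at most $\delta^{30}$ on $\Omega_0$. By the exponential inequality and a union bound, it is below $\delta^{10}$ for all $w\in\cN-\cN$ on an overwhelming event.

The criterion $H$ thus changes by $O(\delta^{10})$, uniformly on $\cN$, which is negligible against $r^2\ge\delta^3$. Since $|Y-X|\prec\delta^{1/2}$ on $\Omega_0$, the proof of Theorem \ref{thm:upper} applies. Choose $\gamma$ as in Corollary \ref{cor:minimax}, and $\nu$ small enough.
\end{proof}

We have not determined the exact order of the risk in this theorem, nor in Corollary \ref{cor:minimax} for $\beta\le5/2$. Smoothness $\beta<2$, discrete time sampling and coloured noise in higher dimensions are also left open.

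\appendix

\section{Proofs}

The first subsection completes the proofs of the main theorems. The other two are deterministic.

\subsection{Proofs for Section \ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition \ref{prop:norms}]
(i). Fix $b$ and $x$, and put $y=X(t_b,x)$ and $\theta_0=\theta(y)$. With $\rho=\phi_\theta(X)-\phi_\theta(y)-\theta_0(X-y)$, Duhamel's formula gives at the point $x$
\[
X^\Delta(t)=Ae^{\theta_0(t-t_b)\Delta}X(t_b)+\int_{t_b}^tA\Delta e^{\theta_0(t-s)\Delta}\rho(s)\,ds+\int_{t_b}^tAe^{\theta_0(t-s)\Delta}dW(s).
\]
The symbol of $A$ is supported in an annulus. So the kernel of $Ae^{\theta_0s\Delta}$ is a Schwartz function at scale $\delta$, with seminorms $\lesssim e^{-cs/\delta^2}$. The same holds for $\delta^2A\Delta e^{\theta_0s\Delta}$.

On $\Omega_0$ and for $t\in I_b$, the first term is therefore $O(\delta^\infty)$. Since $|\rho(s,x')|\lesssim|X(s,x')-y|^2\prec\tau^{1/2}+|x'-x|$, the second term is $\prec\tau^{1/2}\le\delta^{3/4}$.

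Given $\cF_{t_b}$, the third term is a centred Gaussian process on $I_b$. Summing over the $\asymp1/\delta$ modes involved shows that its variance is $\asymp\delta$ and its covariance $\lesssim\delta e^{-c|t-t'|/\delta^2}$. Its covariance operator on $L^2(I_b)$ has trace $\asymp\delta\tau$ and norm $\lesssim\delta^3$. By Gaussian concentration, its squared norm is $\asymp\delta\tau$ outside an event of probability $Ce^{-c\tau/\delta^2}$. Altogether,
\[
\delta^{-1}\int_{I_b}X^\Delta(t,x)^2dt\asymp\tau
\]
fails with probability $O(\delta^\infty)$, uniformly in $(b,x)$.

By Fubini's theorem and Markov's inequality, on an overwhelming event the set of failing $(b,x)$ has measure at most $\delta^{10}$, each $b$ carrying weight $\tau$. On $\Omega_0$ we have $\delta^{-1}|X^\Delta|^2\prec1$, and $w$ is bounded. So this set contributes at most $r^2$ to $\norm w_\delta^2$ and to $\norm w_0^2$.

(ii). Divide $[0,T]\times\T$ into closed rectangles $\mathcal C$. Their time sides are unions of blocks of total length $\asymp\ell^4$, and their space sides have length $\asymp\ell^2$. We claim that on an overwhelming event all the intervals $J=X(\mathcal C)$ satisfy
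\begin{equation}\label{eq:osc}
\ell\prec|J|\prec\ell.
\end{equation}
The upper bound holds on $\Omega_0$. For the lower bound, place $\gtrsim\delta^{-3\eps}$ disjoint parabolic cubes of side $\varrho=\delta^\eps\ell^2$ in $\mathcal C$, with rescaled copies $\chi_i$ of a fixed bump function. The variables $\xi_i=\int\ip{\chi_i(t)}{dW(t)}$ are independent centred Gaussians of variance $\asymp\varrho^3$. Hence $\max_i|\xi_i|\ge\varrho^{3/2}$ on an overwhelming event, simultaneously for all $\mathcal C$. On the other hand, the equation gives for $y\in J$
\[
|\xi_i|=\Big|\iint(X-y)\partial_t\chi_i+(\phi_\theta(X)-\phi_\theta(y))\Delta\chi_i\Big|\lesssim\varrho|J|.
\]
So $|J|\gtrsim\varrho^{1/2}$, proving \eqref{eq:osc}.

Let $J^+$ be the $2\ell$-neighbourhood of $J$. Let $p$ be the Taylor polynomial of $w$ of degree $\lceil\beta\rceil-1$ at a point of $J$, and put $\bar p=\max_J|p|$. By \eqref{eq:osc}, Taylor's theorem and the equivalence of norms on polynomials,
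\[
\sup_{J^+}\big(|w-p|+\ell|w'-p'|\big)\prec\ell^\beta,\qquad\sup_{J^+}\big(|p|+\ell|p'|\big)\prec\bar p.
\]
Since $|Y_b-X(t_b)|\prec\delta^{1/2}\ll\ell$, it follows that $w^\sharp(Y_b(x))\prec\bar p+\ell^\beta$ for $(t_b,x)\in\mathcal C$.

Conversely, $|p(X)|=\bar p$ at some point of $\mathcal C$. If $(t_b,x)\in\mathcal C$ lies within distance $\delta^{c'\eps}\ell^2$ of this point, then
\[
\bar p-|p(Y_b(x))|\prec\bar p\,(\delta^{c'\eps/2}+\delta^{2\gamma}).
\]
For $c'=c'(\beta)$ large and $\eps$ small, this forces $|p(Y_b(x))|\ge\bar p/2$. As $\tau\asymp\delta^{4\gamma}\ell^4$, such points $(t_b,x)$ make up a fraction $\gtrsim\delta^{3c'\eps}$ of those in $\mathcal C$. Thus $\bar p^2\prec\ell^{2\beta}+{}$the average of $w(Y_b(x))^2$ over $\mathcal C$. Sum over $\mathcal C$ and use $\ell^\beta\le r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
The quadratic variation of $M(w)$ is at most $\delta^3\norm w_\delta^2$. The exponential supermartingale with parameter $\pm\delta^{-3}/8$ gives $|M(w)|\le\frac1{16}\norm w_\delta^2+8\delta^3x$ with probability at least $1-2e^{-x}$.

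For $N(w)$, condition on $\cF_{t_b}$ and suppose that $f=X(t_b)$ is regular. Let $\cZ$ be the set of regular $\zeta$, and put
\[
\Phi(\zeta)=\Big\langle w(Y_b),\int_{\tau/2}^\tau F_\theta(U_\theta(f,\zeta)(t))\,dt\Big\rangle.
\]
The Cameron--Martin norm of the law of $Z_b$ is $\norm{(\partial_t-\Delta)\zeta}_{(0)}$. By Proposition \ref{prop:stab}(i), the restriction of $\Phi$ to $\cZ$ is Lipschitz along Cameron--Martin directions, with an $\cF_{t_b}$-measurable constant $\Lambda_b\prec\delta^2\tau^{1/2}\norm{w(Y_b)}$.

Borell's inequality \cite{Bor} says that the enlargement of a set of Gaussian measure at least $1/3$ by the Cameron--Martin ball of radius $s$ has measure at least $1-Ce^{-cs^2}$. Let $\mathfrak m$ be a median of $\Phi(Z_b)$ given $Z_b\in\cZ$, and apply this to $\cZ\cap\{\Phi\le\mathfrak m\}$ and $\cZ\cap\{\Phi\ge\mathfrak m\}$. We find
\[
\PP\big(Z_b\in\cZ,\ |\Phi(Z_b)-\mathfrak m|>\Lambda_bs\ \big|\ \cF_{t_b}\big)\le Ce^{-cs^2}.
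\]
Therefore
\[
\xi_b=\big(\Phi(Z_b)-\E[\Phi(Z_b)\mid\cF_{t_b},Z_b\in\cZ]\big)\mathbf 1_{\{Z_b\in\cZ\}}
\]
satisfies $\E[e^{\lambda\xi_b}\mid\cF_{t_b}]\le e^{C\lambda^2\Lambda_b^2}$ for all $\lambda\in\R$. Put $\xi_b=\Lambda_b=0$ if $X(t_b)$ is not regular.

By \eqref{eq:crude}, conditioning on $Z_b\in\cZ$ changes the mean of $\Phi(Z_b)$ by $O(\delta^\infty)$. So $N(w)=\sum_b\xi_b+O(\delta^\infty)$ on $\Omega_0$. The supermartingale $\exp\sum_b(\lambda\xi_b-C\lambda^2\Lambda_b^2)$ with $\lambda=\pm\delta^{-3}$ gives, with probability at least $1-2e^{-x}$,
\[
\Big|\sum_b\xi_b\Big|\le C\delta^{-3}\sum_b\Lambda_b^2+\delta^3x\le\delta^{1/2}\norm w_0^2+\delta^3x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:KL}]
Write $\phi_{\theta_\sigma}(y)=y+G(y)$. Then $\norm G_\infty\lesssim h^{\beta+1}$ and $\norm{G'}_\infty\lesssim c_0h^\beta$, and we may assume $\norm{G'}_\infty\le1/2$. The difference $v=X-X^0$ solves $(\partial_t-\Delta)v=\Delta G(X)$ with $v(0)=0$. By Young's inequality for each Fourier mode, the map $G(X)\mapsto v$ is a contraction on $L^2([0,T]\times\T)$. It commutes with multipliers and shifts. In particular $\norm v_{L^2}\lesssim h^{\beta+1}$.

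(i). For $D_sf=f(\cdot+s)-f$ we get $\norm{D_sv}_{L^2}\le\frac12\norm{D_sX}_{L^2}$, and thus $\norm{D_sX}_{L^2}\le2\norm{D_sX^0}_{L^2}$. A Fourier computation and $X_0\in C^{1/2}$ give $\E\norm{D_sX^0}_{L^2}^2\lesssim s$. Since $\delta^{-1}\int_0^\delta|e^{2\pi iks}-1|^2ds\gtrsim1\wedge(\delta k)^2$, we obtain
\begin{equation}\label{eq:G}
\E\norm{\delta^2\Delta\Pi G(X)}_{L^2}^2+\E\norm{(1-\Pi)G(X)}_{L^2}^2\lesssim\delta^{-1}\!\int_0^\delta\E\norm{D_sG(X)}_{L^2}^2ds\lesssim c_0^2h^{2\beta}\delta.
\end{equation}
We now reproduce the data with the linear equation. Put $\tilde v=\Pi v+\Pi_V(1-\Pi)v$, so that $\Pi_V\tilde v=\Pi_Vv$, and
\[
\eta=(\partial_t-\Delta)\tilde v=\Delta\Pi G(X)+\Pi_V\Delta(1-\Pi)(v+G(X))-\Delta\Pi_V(1-\Pi)v.
\]
By \eqref{eq:inv}, $\Delta\Pi_V$ and its adjoint have norm $\lesssim\delta^{-2}$. Moreover $\norm{(1-\Pi)v}_{L^2}\le\norm{(1-\Pi)G(X)}_{L^2}$. So $\eta$ is adapted, $\norm\eta_{L^2}$ is bounded, and $\E\norm\eta_{L^2}^2\lesssim c_0^2\delta^{-3}h^{2\beta}$ by \eqref{eq:G}.

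The process $X^0+\tilde v$ solves the linear equation driven by $W+\int_0^\cdot\eta\,dt$, and it has the same projection onto $V$ as $X$. Girsanov's theorem and the data processing inequality give $\KL(\PP_\sigma,\PP_0)\le\frac12\E\norm\eta_{L^2}^2$.

(ii). Here $\eta=\Delta\Pi G(X)$, and $\norm{\eta(t)}\le\bar\eta:=C\delta^{-2}h^{\beta+1}$. Observing $\Pi X$ is equivalent to observing
\[
O(t)=\Pi X(t)-\Pi X_0-\int_0^t\Delta\Pi X(s)\,ds=\int_0^t\eta(s)\,ds+\Pi W(t),
\]
which is a Brownian motion under $\PP_0$. Let $(\cF^O_t)$ be its filtration. By the innovation theorem \cite[Theorem 7.12]{LS}, $O-\int_0^\cdot\E[\eta(s)|\cF_s^O]ds$ is an $(\cF_t^O)$-Brownian motion. Girsanov's theorem then gives
\[
\KL(\PP_\sigma,\PP_0)\le\frac12\int_0^T\E\norm{\E[\eta(t)|\cF_t^O]}^2dt.
\]
Times $t<\delta^2$ contribute at most $\delta^2\bar\eta^2\lesssim1$. Next replace $\eta$ by
\[
\tilde\eta=\Delta\Pi G\big(\Pi X+(1-\Pi)X^0\big).
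\]
The cost is $\norm{\eta-\tilde\eta}_{L^2}^2\lesssim\delta^{-4}h^{2\beta}\norm v_{L^2}^2\lesssim\delta^{2\beta-3}\le1$. By Jensen's inequality it remains to bound $\E\norm{\E[\tilde\eta(t)|\cG]}^2$ for $t\ge\delta^2$, where $\cG=\cF_{t-\delta^2}\vee\cF_t^O$.

Let $\Q$ be the Girsanov measure that removes the drift $\eta$ on the window $[t-\delta^2,t]$. Then $\KL(\PP,\Q)\le\delta^2\bar\eta^2$. Under $\Q$, the increments of $O$ and of $(1-\Pi)W$ on the window are independent Brownian motions, independent of $\cF_{t-\delta^2}$. Given $\cG$, the argument of $G$ in $\tilde\eta(t)$ is therefore Gaussian at each point under $\Q$, with variance
\[
s^2=\sum_{|k|>1/\delta}\frac{1-e^{-8\pi^2k^2\delta^2}}{8\pi^2k^2}\gtrsim\delta.
\]
By construction, $G$ is the $m$th derivative of a function bounded by $Ch^{\beta+1+m}$. Integrating by parts against the Gaussian density,
\[
\norm{\E_\Q[\tilde\eta(t)|\cG]}\lesssim\delta^{-2}h^{\beta+1}(h/s)^m\lesssim\delta^{-2+\nu m}\le1.
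\]
Finally $\norm{\tilde\eta(t)}\le\bar\eta$. Pinsker's inequality for the conditional laws and the chain rule for $\KL$ give
\[
\E\norm{\E[\tilde\eta(t)|\cG]-\E_\Q[\tilde\eta(t)|\cG]}^2\le2\bar\eta^2\KL(\PP,\Q)\lesssim\delta^{-6}h^{4\beta+4}\le\delta^{2\beta-4}\le1.\qedhere
\]
\end{proof}

\subsection{Analytical results}\label{app:an}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Put $f_s=Pf+s(1-P)f$ and $a_\theta[f]=\int_0^1\theta(f_s)ds$, so that
\[
\phi_\theta(f)-\phi_\theta(Pf)=a_\theta[f]\,(1-P)f.
\]
The product of $(1-Q)a_\theta[f]$ and $(1-P)f$ has only frequencies $|\delta k|\ge3/8$, which $A$ annihilates. Hence
\begin{equation}\label{eq:Fform}
F_\theta(f)=\delta^{-1}Af\cdot A\big(Qa_\theta[f]\cdot(1-P)f\big).
\end{equation}
For tame $f$, each of $Af$, $Qa_\theta[f]$ and $(1-P)f$ is $\prec\delta^{1/2}$ in supremum norm by \eqref{eq:mult}.

(i). Let $z=f-\tilde f$. Exchanging the three factors in \eqref{eq:Fform} one at a time gives
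\[
\norm{F_\theta(f)-F_\theta(\tilde f)}\prec\norm{Az}+\norm{(1-P)z}+\norm{Q(a_\theta[f]-a_\theta[\tilde f])}.
\]
The first two terms are $\lesssim\norm{Qz}$. For the third, write $a_\theta[f]-a_\theta[\tilde f]=\int_0^1c_sz_s\,ds$ with $z_s=f_s-\tilde f_s$ and $c_s=\int_0^1\theta'(\tilde f_s+s'z_s)ds'$. As $\theta'$ is bounded and Lipschitz, $|c_s|\le L$ and $[c_s]_\alpha\prec1$. So by \eqref{eq:mult},
\[
\norm{Q(c_sz_s)}\le L\norm{Qz_s}+\norm{[Q,c_s]z_s}\prec\norm{Qz}+\delta^{1/2}\norm z.
\]

(ii). Fix $(t,x)$. The kernels of $A$ and $1-Q$ live on the scale $\delta$. The kernel of $\tau^{-1}\cR$ is $(2\sqrt\tau)^{-1}e^{-|y|/\sqrt\tau}$, and $\sqrt\tau\asymp\delta^{1-2\gamma}$. Up to $O(\delta^\infty)$, only points $x'$ with $|x'-x|\le\delta^{1-3\gamma}$ therefore contribute to the three expressions. At such points $u(t,x')$ and $Pu(t,x')$ differ from $Y(x)$ by $\prec\delta^{1/2-3\gamma/2}\ll\ell$. So we may use $|g|\le g^\sharp(Y(x))$ and $|g'|\le g^\sharp(Y(x))/\ell$ throughout.

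For the first bound, Taylor's theorem gives
\begin{align*}
&\big|G(Pu(t,x'))-G(Pu(t,x))-g(Y(x))\big(Pu(t,x')-Pu(t,x)\big)\big|\\
&\qquad\prec|x'-x|^\alpha\big(\tau^{1/4}+|x'-x|^\alpha\big)g^\sharp(Y(x))/\ell.
\end{align*}
Integrate against the kernel of $A$, which has mean zero, and use $AP=A$ and $\tau^{1/4}\asymp\delta^\gamma\ell$.

For the second bound, \eqref{eq:Fform} is linear in $\theta$, and $|Qa_g[u]|\prec\delta^{1/2}g^\sharp(Y(x))/\ell=\delta^{2\gamma}g^\sharp(Y(x))$ near $x$.

For the third, $\cR\Delta=\tau^{-1}\cR-1$ averages the increments $G(u(t,x'))-G(u(t,x))$ against the exponential kernel. They are $\prec|x'-x|^\alpha g^\sharp(Y(x))$, so the result is $\prec\tau^{1/4}g^\sharp(Y(x))$.
\end{proof}

\subsection{Regularity of the solution}\label{app:reg}

The H\"older bound follows the strategy of \cite{OW15,OW19}. We include a proof for the periodic initial value problem. It uses the De Giorgi--Nash theorem in the following form \cite[Chapter III, \S\S7, 8, 10]{LSU}. Let $\mathcal Q_\varrho=(t-\varrho^2,t]\times[x-\varrho,x+\varrho]$. There is $\alpha_1=\alpha_1(L)\in(0,1)$ such that weak solutions of $\partial_tw=\partial_x(a\partial_xw+E)$, with $1/L\le a\le L$ and $E$ bounded, are continuous and satisfy
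\begin{equation}\label{eq:DGN}
\osc_{\mathcal Q_\varrho}w\lesssim\Lambda^{-\alpha_1}\big(\osc_{\mathcal Q_{\Lambda\varrho}}w+\Lambda\varrho\norm E_\infty\big),\qquad\Lambda\ge1.
\end{equation}
Periodic solutions with zero initial value also obey $\norm w_\infty\lesssim\norm E_\infty$ on $[0,T]$.

\begin{proof}[Proof of Proposition \ref{prop:reg}]
With $v=u-f-\zeta$ the equation reads $\partial_tv=\Delta(\phi_\theta(u)-\zeta)$, $v(0)=0$. Equivalently,
\[
v=(\partial_t-L\Delta)^{-1}\Delta\big(\phi_\theta(v+f+\zeta)-Lv-\zeta\big).
\]
The linear operator has norm at most $1/L$ on $L^2$, and the bracket is $(L-1/L)$-Lipschitz in $v$. Banach's fixed point theorem gives existence, uniqueness, and continuous and non-anticipating dependence on $(f,\zeta)$. Put $D=[f]_\alpha+[\zeta]_\alpha$.

\emph{Step 1: a small exponent.} Extend $v$ by zero to $t<0$, and let $v_\varrho(t,x)=\varrho^{-1}\int_x^{x+\varrho}v(t,y)dy$. Then $\partial_tv_\varrho=\partial_x(a\partial_xv_\varrho+E)$, where $a$ is a difference quotient of $\phi_\theta$ and
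\[
E=\varrho^{-1}\big(aD_\varrho(f+\zeta)-D_\varrho\zeta\big)\mathbf 1_{\{t>0\}},\qquad|E|\lesssim D\varrho^{\alpha-1}.
\]
Let $\omega(\varrho)$ be the supremum of $\osc_{\mathcal Q_\varrho}v_\varrho$ over all cylinders. The global bound gives $\omega(\varrho)\lesssim D\varrho^{\alpha-1}$. Since $2v_{2\varrho}=v_\varrho+v_\varrho(\cdot+\varrho)$, we have $\norm{v_{2\varrho}-v_\varrho}_\infty\le\omega(\varrho)/2$. So \eqref{eq:DGN} with $\Lambda=2^j$ yields
\[
\omega(\varrho)\lesssim\Lambda^{-\alpha_1}\sum_{i=0}^j\omega(2^i\varrho)+\Lambda D\varrho^\alpha.
\]
Let $\alpha_0=\alpha\wedge(\alpha_1/2)$ and $N_k=\max_{0\le i\le k}2^{i\alpha_0}\omega(2^{-i})<\infty$. Use the last display for $\varrho\le1/\Lambda$ and the global bound otherwise. This gives $N_k\le C\Lambda^{\alpha_0-\alpha_1}N_k+C_\Lambda D$. For large $\Lambda$ we conclude that $\omega(2^{-k})\lesssim D2^{-k\alpha_0}$. Hence $\norm{v-v_{2^{-k}}}_\infty\lesssim D2^{-k\alpha_0}$, and so $[u]_{\alpha_0}\lesssim D$.

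\emph{Step 2: doubling the exponent.} Suppose that $[u]_\kappa<\infty$, and put $\kappa'=2\kappa\wedge\alpha$ and $D'=[u]_\kappa^2+D$. Fix $(t,x)$, and let $y=u(t,x)$ and $\theta_0=\theta(y)$. Then $\partial_tv=\theta_0\Delta v+\Delta\rho$ with
\[
\rho=\phi_\theta(u)-\phi_\theta(y)-\theta_0(u-y)+\theta_0(f+\zeta)-\zeta-\text{const}.
\]
Choose the constant so that $\rho(t,x)=0$. Then $|\rho(t-s,x')|\lesssim D'(\sqrt s+|x'-x|)^{\kappa'}$. For $\lambda>0$, Duhamel's formula gives
\[
|\Delta e^{\lambda\Delta}v(t,x)|=\Big|\int_0^t\Delta^2e^{(\lambda+\theta_0s)\Delta}\rho(t-s)(x)\,ds\Big|\lesssim D'\int_0^t(\lambda+s)^{\kappa'/2-2}ds\lesssim D'\lambda^{\kappa'/2-1}.
\]
By the heat semigroup characterisation of H\"older spaces, $[v(t)]_{\kappa'}\lesssim D'$ for all $t$.

For the time increments, $\norm{e^{\lambda\Delta}v(t)-v(t)}_\infty\lesssim D'\lambda^{\kappa'/2}$. Also, by the equation,
\[
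\norm{e^{\lambda\Delta}(v(t+\lambda)-v(t))}_\infty\le\lambda\sup_s\norm{\Delta e^{\lambda\Delta}(\phi_\theta(u)-\zeta)(s)}_\infty\lesssim D'\lambda^{\kappa'/2}.
\]
Thus $[u]_{\kappa'}\lesssim[u]_\kappa^2+D$. Starting from $\alpha_0$, finitely many such steps reach $\alpha$.
\end{proof}

\end{document}
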